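\documentclass[12pt,twoside,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Stationary solutions to the coagulation equation with source]{Existence and uniqueness of stationary solutions to Smoluchowski's coagulation equation with source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For kernels comparable to $x^\lambda+y^\lambda$, Smoluchowski's coagulation equation with a non-zero integrable source is shown to have a stationary solution if and only if $\lambda<1$ and the source has a finite moment of order $\lambda$. Neither monotonicity nor continuity of the kernel is needed, and the tails of all stationary solutions are estimated from both sides. Uniqueness is established for kernels which are superpositions of powers, including the Brownian kernel, along with the exact decay of the solution for large sizes. Finally, a smooth, bounded, and monotone kernel is constructed for which uniqueness fails.
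\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec1}
%%%%%%%%%%%%%%%%

Consider particles which merge in pairs and are fed into the system at a rate $S(x)\ge 0$ depending only on their size $x\in(0,\infty)$. Their size distribution $f=f(t,x)\ge 0$ obeys Smoluchowski's coagulation equation with source
\begin{equation}
\partial_t f=\mathcal{G}f-f\,\mathcal{A}f+S\,,\qquad (t,x)\in(0,\infty)^2\,,\label{sce}
\end{equation}
in which the gain term and the loss rate are
\[
\mathcal{G}f(x):=\frac12\int_0^x K(y,x-y)f(y)f(x-y)\dd y\,,\qquad \mathcal{A}f(x):=\int_0^\infty K(x,y)f(y)\dd y\,.
\]
The coagulation kernel $K$ is measurable, non-negative, and symmetric. The standard example is the Brownian kernel
\begin{equation}
K(x,y)=\left(x^{1/3}+y^{1/3}\right)\left(x^{-1/3}+y^{-1/3}\right)\,,\label{brown}
\end{equation}
and a general account of the theory may be found in \cite{BLL,Dub}.

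A stationary solution to \eqref{sce} carries the injected matter to infinite sizes. For the constant kernel, it is computed by the Laplace transform \cite{Dub}, while formal asymptotics for the kernels $x^\alpha y^\beta+x^\beta y^\alpha$ are derived in \cite{Hay}. Ferreira, Lukkarinen, Nota, and Vel\'azquez \cite{FLNV1} consider continuous kernels comparable to $x^\alpha y^\beta+x^\beta y^\alpha$ and non-zero compactly supported sources. They prove that a measure-valued stationary solution exists exactly when $|\alpha-\beta|<1$; see \cite{FLNV3} for multicomponent systems. As noticed in \cite[Chapter~8]{Dub}, the stationary equation is unchanged when $(f,K)$ is replaced by $(x^\theta f,(xy)^{-\theta}K)$. With $\theta=\min\{\alpha,\beta\}$ and $\lambda=|\alpha-\beta|$, this reduces the study to kernels for which there are $\lambda\ge0$ and $k_2\ge k_1>0$ such that
\begin{equation}
k_1\left(x^\lambda+y^\lambda\right)\le K(x,y)\le k_2\left(x^\lambda+y^\lambda\right)\,,\qquad (x,y)\in(0,\infty)^2\,.\label{hypK}
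\end{equation}
In this setting, Lauren\c{c}ot \cite[Theorem~1.2]{Lau} handles integrable sources with arbitrary support. He constructs an integrable stationary solution when $\lambda<1$, all moments of $S$ of order $m\in[0,1)$ are finite, and
\begin{equation}
K(x-y,y)\le K(x,y)\,,\qquad 0<y<x\,,\label{monK}
\end{equation}
and he shows that there is none when $\lambda\ge1$ and $S\not\equiv0$.

These constructions rely on compactness and give no information on uniqueness, which is stated as an open problem in \cite[Section~2.1]{FLNV2}. To our knowledge, it has only been settled for the constant kernel and for the product kernels which reduce to it. The uniqueness result of \cite{KuTh} concerns a discrete equation with an additional removal term. The behaviour for large sizes is described in \cite{FLNV1} by constant flux solutions, and these need not be power laws, even for homogeneous kernels \cite{FLNV4}.

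\bigskip

This paper has three aims. The first is to remove \eqref{monK} and to identify all integrable sources for which a stationary solution exists. The second is to prove uniqueness for a class of kernels containing \eqref{brown}. The third is to show that uniqueness does not follow from \eqref{hypK} and \eqref{monK}.

We use the notation and the notion of solution of \cite{Lau}. Thus $X_m:=L^1((0,\infty),x^m\mathrm{d}x)$, $X_{0,m}:=X_0\cap X_m$, the superscript $+$ indicates the positive cone, and $M_m(f):=\int_0^\infty x^mf(x)\dd x$. Integrals without bounds are over $(0,\infty)$ or $(0,\infty)^2$.

\begin{definition}\label{def1}
Assume \eqref{hypK} and let $S\in X_0^+$. A function $\varphi\in X_{0,\lambda}^+$ is a stationary solution to \eqref{sce} if, for every $\vartheta\in L^\infty(0,\infty)$,
\begin{equation}
\frac12\iint\chi_\vartheta(x,y)K(x,y)\varphi(x)\varphi(y)\dd y\dd x+\int\vartheta(x)S(x)\dd x=0\,,\label{wf}
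\end{equation}
where $\chi_\vartheta(x,y):=\vartheta(x+y)-\vartheta(x)-\vartheta(y)$. Equivalently, $\varphi\,\mathcal{A}\varphi=\mathcal{G}\varphi+S$ a.e.
\end{definition}

Our first result settles the existence question.

\begin{theorem}\label{thm1}
Let $\lambda\ge0$, let $K$ satisfy \eqref{hypK}, and let $S\in X_0^+$, $S\not\equiv0$.
\begin{itemize}
\item[(a)] There is a stationary solution to \eqref{sce} if and only if $\lambda<1$ and $S\in X_\lambda$.
\item[(b)] Assume that $\lambda<1$ and $S\in X_\lambda$, and set
\begin{equation}
\Sigma(p):=\int x^\lambda\min\{px,1\}^{1-\lambda}S(x)\dd x\,,\qquad p>0\,.\label{Sigma}
\end{equation}
There is $C>0$, depending only on $\lambda$, $k_1$, and $k_2$, such that every stationary solution $\varphi$ satisfies
\begin{equation}
\frac{\sqrt{\Sigma(p)}}{C}\le\int x^\lambda\min\{px,1\}\varphi(x)\dd x\le C\sqrt{\Sigma(p)}\,,\qquad p>0\,.\label{tail}
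\end{equation}
Moreover, for $m\in(\lambda,1+\lambda)$,
\begin{equation}
\varphi\in X_m\iff\int_0^1\sqrt{\Sigma(p)}\;p^{\lambda-m-1}\dd p<\infty\,.\label{mom}
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}\label{rem1}
If $S\in X_\mu$ with $\mu\in(\lambda,1]$, then $\Sigma(p)\le p^{\mu-\lambda}M_\mu(S)$, so that $\varphi\in X_m$ for $0\le m<(\lambda+\mu)/2$. This range is optimal when $\mu<1$ and $S(x)\sim x^{-1-\mu}$ at infinity, by \eqref{mom}. Also, $\Sigma(p)\ge p^{1-\lambda}\Sigma(1)$ for $p\le1$, so that $\varphi\notin X_{(1+\lambda)/2}$. Finally, by \cite[Proposition~2.2]{Lau}, which only requires \eqref{hypK}, $S\in X_m$ implies $\varphi\in X_m$ when $m<0$. All the conclusions of \cite[Theorem~1.2]{Lau} are thus recovered without \eqref{monK}.
\end{remark}

For uniqueness, we assume that $K$ is a superposition of powers in each variable: for every $y>0$, there is a finite non-negative measure $\mu_y$ on $[0,\lambda]$ such that
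\begin{equation}
K(x,y)=\int_{[0,\lambda]}x^b\,\mu_y(\mathrm{d}b)\,,\qquad x>0\,.\label{mixK}
\end{equation}
When $\lambda=0$, this means that $K$ is constant, so we take $\lambda>0$. Following \cite{FLNV1}, a constant flux solution with flux $J>0$ is a non-negative Radon measure $f$ on $(0,\infty)$ such that
\begin{equation}
\iint_{\{x\le z<x+y\}}xK(x,y)f(\mathrm{d}x)f(\mathrm{d}y)=J\quad\text{ for a.e. }z>0\,.\label{flux}
\end{equation}

\begin{theorem}\label{thm2}
Let $\lambda\in(0,1)$ and let $K$ satisfy \eqref{hypK} and \eqref{mixK}.
\begin{itemize}
\item[(a)] For each $S\in X_{0,\lambda}^+$, there is exactly one stationary solution $\varphi$ to \eqref{sce}.
\item[(b)] Assume also that $K$ is homogeneous of degree $\lambda$, and set
\[
\kappa:=\frac12\iint K(x,y)\frac{(1-e^{-x})(1-e^{-y})}{(xy)^{(3+\lambda)/2}}\dd y\dd x\in(0,\infty)\,.
\]
The only constant flux solution with flux $J$ is $\sqrt{J/\kappa}\;x^{-(3+\lambda)/2}\dd x$. Furthermore, if $S\in X_{0,1}^+$ and $m\le\lambda$, then
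\begin{equation}
\lim_{R\to\infty}R^{(1+\lambda-2m)/2}\int_R^\infty x^m\varphi(x)\dd x=\frac{2}{1+\lambda-2m}\sqrt{\frac{M_1(S)}{\kappa}}\,.\label{asym}
\end{equation}
\end{itemize}
\end{theorem}

Uniqueness is actually proved among measures. It therefore applies to the solutions of \cite{FLNV1} and to the discrete equation as well, see Remark~\ref{rem3}.

\begin{remark}\label{rem2}
After the change of unknown recalled above, Theorem~\ref{thm2} covers every finite sum
\[
K(x,y)=\sum_i a_i\left(x^{\alpha_i}y^{\beta_i}+x^{\beta_i}y^{\alpha_i}\right)\,,\qquad a_i>0\,,
\]
with $\alpha_i+\beta_i$ independent of $i$ and $0<\max_i|\alpha_i-\beta_i|<1$. No smallness is required, since there is no stationary solution when $\max_i|\alpha_i-\beta_i|\ge1$ and $S\not\equiv 0$.

For the Brownian kernel \eqref{brown}, the choice $\theta=-1/3$ leads to the kernel $(x^{1/3}+y^{1/3})^2$, for which $\lambda=2/3$ and $\kappa=\Gamma(-1/2)^2+\Gamma(-1/6)\Gamma(-5/6)=92\pi/5$. Hence, given $S\in X_0^+$, a stationary solution $f\in X_{-1/3}^+\cap X_{1/3}$ exists if and only if $S\in X_{2/3}$, and it is then unique. If $S\in X_1$, then
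\[
\lim_{R\to\infty}\sqrt{R}\int_R^\infty f(x)\dd x=\sqrt{\frac{5M_1(S)}{23\pi}}\,.
\]
\end{remark}

Assumption \eqref{mixK} cannot simply be dropped.

\begin{theorem}\label{thm3}
There are a kernel $K\in C^\infty([0,\infty)^2)$ satisfying \eqref{hypK} with $\lambda=0$ and \eqref{monK}, and a non-negative source $S\in C_c^\infty(0,\infty)$, for which \eqref{sce} has at least two stationary solutions.
\end{theorem}

The example in \cite{FLNV4} is of a different kind, as it concerns \eqref{flux}, which has no source and whose solutions are singular at the origin. We do not claim that \eqref{mixK} is necessary for uniqueness; the kernel $(x+y)^\lambda$, for instance, is not covered.

Let us outline the proofs. Section~\ref{sec2} contains the necessary conditions for existence and the estimates \eqref{tail}. Both come from the Bernstein transform, a classical tool for solvable kernels \cite{MePe}. In Section~\ref{sec3}, we approximate the stationary equation by means of a size truncation, as in \cite{FLNV1}, and of an efflux term, as in \cite{Lau}. The approximate solutions are dominated by the solution to a convolution equation, and this pointwise bound replaces \eqref{monK}. Theorem~\ref{thm1} is completed in Section~\ref{sec4}. Section~\ref{sec5} is devoted to Theorem~\ref{thm2}. Multiplication by $x^b$ acts on Bernstein transforms as a non-local operator of order $b$, and the main point is that a single weighted primitive of the transform obeys a maximum principle for all $b\in[0,\lambda]$ at once. Fractional derivatives were used in \cite{CaMi} to obtain partial uniqueness of self-similar profiles, and a comparison principle for Bernstein transforms appears in \cite{TrVa} for a coagulation-fragmentation equation with multiplicative kernel. Theorem~\ref{thm3} is proved in Section~\ref{sec6} by reduction to finitely many classes of sizes. A reduction to classes also underlies Norris' example of non-uniqueness for the initial value problem \cite{Nor}.

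%%%%%%%%%%%%%%%%
\section{Properties of stationary solutions}\label{sec2}
%%%%%%%%%%%%%%%%

In this section, $K$ satisfies \eqref{hypK} and $C$ denotes positive constants depending only on $\lambda$, $k_1$, and $k_2$. The function $\sigma(z):=1-e^{-z}$ is concave and increasing, with
\begin{equation}
\tfrac12\min\{z,1\}\le\sigma(z)\le\min\{z,1\}\,,\qquad z\ge0\,.\label{sig}
\end{equation}
For a function or a measure $f$ on $(0,\infty)$, $b\in[0,\lambda]$, and $p>0$, we set
\[
F_b(f;p):=\int x^b\sigma(px)f(\mathrm{d}x)\,,\qquad B(f;p):=\frac12\iint K(x,y)\sigma(px)\sigma(py)f(\mathrm{d}x)f(\mathrm{d}y)\,.
\]
If $f\ge0$, then \eqref{hypK} gives
\begin{equation}
k_1F_0(f;p)F_\lambda(f;p)\le B(f;p)\le k_2F_0(f;p)F_\lambda(f;p)\,.\label{BF}
\end{equation}
For $\vartheta(x)=\sigma(px)$, we have $\chi_\vartheta(x,y)=-\sigma(px)\sigma(py)$. Every stationary solution $\varphi$ thus satisfies
\begin{equation}
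B(\varphi;p)=F_0(S;p)\,,\qquad p>0\,.\label{bern}
\end{equation}
We shall also use the identity
\begin{equation}
x^b=\frac{b}{\Gamma(1-b)}\int\sigma(qx)q^{-1-b}\dd q\,,\qquad b\in(0,1)\,.\label{pow}
\end{equation}

We begin with the necessary conditions. The first one is \cite[Theorem~1.2~(b)]{Lau}, of which we include a short proof.

\begin{proposition}\label{prnec}
Let $S\in X_0^+$, $S\not\equiv0$. If \eqref{sce} has a stationary solution $\varphi$, then $\lambda<1$ and $S\in X_\lambda$.
\end{proposition}

\begin{proof}
If $\lambda\ge1$, then $\varphi\in X_1$, and \eqref{sig}--\eqref{bern} imply that
\[
\frac{F_0(S;p)}{p}\le k_2M_1(\varphi)F_\lambda(\varphi;p)\longrightarrow0\quad\text{ as }p\to0\,.
\]
Fatou's lemma gives $M_1(S)=0$, a contradiction. If $\lambda\in(0,1)$, we multiply the inequality $F_0(S;q)\le k_2M_\lambda(\varphi)F_0(\varphi;q)$ by $q^{-1-\lambda}$ and integrate. By \eqref{pow}, we obtain $M_\lambda(S)\le k_2M_\lambda(\varphi)^2$. There is nothing to prove for $\lambda=0$.
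\end{proof}

For $\lambda\in(0,1)$, we define
\begin{equation}
I(f;p):=\int_0^pF_0(f;q)q^{-1-\lambda}\dd q\,,\qquad p\ge0\,.\label{defI}
\end{equation}
Integrating \eqref{sig}, we find that, for $f\ge0$,
\begin{equation}
\frac12\int x^\lambda\min\{px,1\}^{1-\lambda}f(\mathrm{d}x)\le I(f;p)\le\frac1{\lambda(1-\lambda)}\int x^\lambda\min\{px,1\}^{1-\lambda}f(\mathrm{d}x)\,.\label{Ieq}
\end{equation}
The upper bound in the next result is stated for subsolutions, in view of Section~\ref{sec3}.

\begin{proposition}\label{prtail}
Let $\lambda\in[0,1)$ and $S,f\in X_{0,\lambda}^+$.
\begin{itemize}
\item[(a)] If $B(f;\cdot)\le F_0(S;\cdot)$, then $F_\lambda(f;p)^2\le C\Sigma(p)$ for all $p>0$.
\item[(b)] If $B(f;\cdot)=F_0(S;\cdot)$, then also $\Sigma(p)\le CF_\lambda(f;p)^2$ for all $p>0$.
\end{itemize}
\end{proposition}

\begin{proof}
For $\lambda=0$, both statements follow from \eqref{sig} and \eqref{BF}. Let $\lambda\in(0,1)$.

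(a) Consider $0<x\le y$ and put $r:=\min\{p,1/x\}$. Then $\min\{rx,1\}=\min\{px,1\}$, $\min\{ry,1\}=\min\{py,1\}$, and $r^{-\lambda}\ge x^\lambda$. By the concavity of $\sigma$ and \eqref{sig},
\[
\int_0^p\sigma(qx)\sigma(qy)q^{-1-\lambda}\dd q\ge\frac{\sigma(rx)\sigma(ry)}{r^2}\int_0^rq^{1-\lambda}\dd q\ge\frac{x^\lambda}{8}\sigma(px)\sigma(py)\,.
\]
Since $K$ is symmetric and $K(x,y)\ge k_1y^\lambda$, we deduce that
\[
\frac{k_1}{16}F_\lambda(f;p)^2\le\int_0^pB(f;q)q^{-1-\lambda}\dd q\le I(S;p)\,,
\]
and we conclude with \eqref{Ieq}.

(b) As $F_\lambda(f;\cdot)$ is non-decreasing, \eqref{BF} and \eqref{Ieq} give
\begin{equation}
\Sigma(p)\le2I(S;p)\le2k_2F_\lambda(f;p)I(f;p)\,.\label{low}
\end{equation}
Next, by \eqref{sig},
\[
p^{1-\lambda}\int_p^\infty\sigma(qx)q^{\lambda-2}\dd q\ge\frac{p^{1-\lambda}}2\int_{\max\{p,1/x\}}^\infty q^{\lambda-2}\dd q\ge\frac12\min\{px,1\}^{1-\lambda}\,.
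\]
We combine this with \eqref{Ieq}, part~(a), and the inequality $\Sigma(q)\le(q/p)^{1-\lambda}\Sigma(p)$ for $q\ge p$ to obtain
\[
I(f;p)\le Cp^{1-\lambda}\int_p^\infty F_\lambda(f;q)q^{\lambda-2}\dd q\le C\sqrt{\Sigma(p)}\,p^{(1-\lambda)/2}\int_p^\infty q^{(\lambda-3)/2}\dd q\le C\sqrt{\Sigma(p)}\,.
\]
Inserting this bound in \eqref{low} completes the proof.
\end{proof}

%%%%%%%%%%%%%%%%
\section{Approximation}\label{sec3}
%%%%%%%%%%%%%%%%

Here $\lambda\in[0,1)$, $K$ satisfies \eqref{hypK}, and $S\in X_{0,\lambda}^+$ with $S\not\equiv0$. For an integer $n\ge1$, we consider the equation
\begin{equation}
\left(\frac1n+\mathcal{A}\varphi_n\right)\varphi_n=\left(S+\mathcal{G}\varphi_n\right)\mathbf{1}_{(0,n)}\,.\label{app}
\end{equation}

\begin{proposition}\label{prapp}
For each $n\ge1$, equation \eqref{app} has a solution $\varphi_n\in X_{0,\lambda}^+$. Moreover, there are $n_0\ge1$, $C>0$, and $\Psi\in L^1_{\mathrm{loc}}([0,\infty))$ such that
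\begin{equation}
\varphi_n\le\Psi\ \text{ a.e.}\,,\qquad\int_R^\infty x^\lambda\varphi_n(x)\dd x\le C\sqrt{\Sigma(1/R)}\,,\qquad n\ge n_0\,,\ R>0\,.\label{unif}
\end{equation}
\end{proposition}

We recall a standard consequence of the theorems of Dunford--Pettis and Egorov. If $f_j\rightharpoonup f$ in $X_0$, and $(g_j)$ is bounded in $L^\infty$ and converges a.e.\ to $g$, then $f_jg_j\rightharpoonup fg$ in $X_0$. Taking $g_j(x)=\int\phi(x,y)f_j(y)\dd y$, we see that
\begin{equation}
\lim_{j\to\infty}\iint\phi(x,y)f_j(x)f_j(y)\dd y\dd x=\iint\phi(x,y)f(x)f(y)\dd y\dd x\label{prod}
\end{equation}
for every bounded measurable function $\phi$.

\subsection{A pointwise majorant}

Let $f*g(x):=\int_0^xf(y)g(x-y)\dd y$. By \eqref{hypK},
\begin{equation}
\mathcal{G}f(x)\le k_2x^\lambda\,f*f(x)\,,\qquad f\ge0\,.\label{gain}
\end{equation}

\begin{lemma}\label{lemmaj}
For $a>0$, there is a non-negative $\Psi_a\in L^1_{\mathrm{loc}}([0,\infty))$ such that $\Psi_a=a(S+\Psi_a*\Psi_a)$. Any $f\in X_0^+$ with $f\le a(S+f*f)$ satisfies $f\le\Psi_a$.
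\end{lemma}

\begin{proof}
Set $\|f\|_p:=\int e^{-px}|f(x)|\dd x$, so that $\|f*g\|_p\le\|f\|_p\|g\|_p$, and fix $p>0$ with $4a^2\|S\|_p\le1$. The sequence defined by $u_0=0$ and $u_{j+1}=a(S+u_j*u_j)$ is non-decreasing, and $\|u_j\|_p\le1/(2a)$ by induction. Its limit $\Psi_a$ solves the equation.

For $f$ as in the statement, the function $d:=(f-\Psi_a)_+$ satisfies $d\le a\,d*(f+\Psi_a)$. Hence $\|d\|_q\le a\|f+\Psi_a\|_q\|d\|_q$ for all $q\ge p$. Since $\|f+\Psi_a\|_q\to0$ as $q\to\infty$, we conclude that $d=0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prapp}}

\emph{Step~1: Existence.} Fix $n\ge1$, put $a:=n(1+k_2n^\lambda)$, and define
\[
\mathcal{Z}:=\left\{f\in X_0\,:\,0\le f\le\Psi_a\mathbf{1}_{(0,n)}\right\}\,,\qquad Tf:=\frac{S+\mathcal{G}f}{1/n+\mathcal{A}f}\,\mathbf{1}_{(0,n)}\,.
\]
The set $\mathcal{Z}$ is convex and weakly compact in the separable space $X_0$, so its weak topology is metrizable. By \eqref{gain}, $Tf\le a(S+\Psi_a*\Psi_a)=\Psi_a$ for $f\in\mathcal{Z}$, whence $T(\mathcal{Z})\subset\mathcal{Z}$. Let $f_j\rightharpoonup f$ in $\mathcal{Z}$. As $K$ is bounded on $(0,n)^2$, we have $\mathcal{A}f_j\to\mathcal{A}f$ pointwise on $(0,n)$, and $\mathcal{G}f_j\rightharpoonup\mathcal{G}f$ in $L^1(0,n)$ by \eqref{prod}. Thus $Tf_j\rightharpoonup Tf$. The Schauder--Tychonoff theorem provides a fixed point $\varphi_n\in\mathcal{Z}$, which solves \eqref{app}.

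Multiplying \eqref{app} by $\vartheta\in L^\infty(0,\infty)$ and integrating, we obtain
\begin{equation}
\begin{split}
\int_0^n\vartheta S\dd x&=\frac1n\int\vartheta\varphi_n\dd x-\frac12\iint\chi_\vartheta(x,y)K(x,y)\varphi_n(x)\varphi_n(y)\dd y\dd x\\
&\quad+\frac12\iint_{\{x+y\ge n\}}\vartheta(x+y)K(x,y)\varphi_n(x)\varphi_n(y)\dd y\dd x\,.
\end{split}\label{wfn}
\end{equation}

\emph{Step~2: Tails.} The choice $\vartheta(x)=\sigma(px)$ in \eqref{wfn} gives $B(\varphi_n;p)\le F_0(S;p)$. By Proposition~\ref{prtail}~(a), $F_\lambda(\varphi_n;p)^2\le C\Sigma(p)$. The second estimate in \eqref{unif} follows with $p=1/R$. Letting $p\to\infty$, we also find
\begin{equation}
M_\lambda(\varphi_n)^2\le CM_\lambda(S)\,.\label{Mup}
\end{equation}

\emph{Step~3: Lower bounds.} The choice $\vartheta\equiv1$ in \eqref{wfn} gives
\[
\frac12\iint K(x,y)\varphi_n(x)\varphi_n(y)\dd y\dd x\le\int_0^nS\dd x\le M_0(\varphi_n)\left(\frac1n+2k_2M_\lambda(\varphi_n)\right)\,.
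\]
Together with \eqref{Mup}, the second inequality shows that $\liminf_nM_0(\varphi_n)>0$.

We next take $\vartheta(x)=\sigma(2x)-\sigma(x)=e^{-x}\sigma(x)$, which satisfies $0<\vartheta(x)\le\min\{x^\lambda,e^{-x}\}$. The second term on the right-hand side of \eqref{wfn} is then $B(\varphi_n;2)-B(\varphi_n;1)$. By \eqref{BF} and the bound $\sigma(2x)\le2x^\lambda$, it is at most $2k_2M_\lambda(\varphi_n)^2$. The last term is at most $e^{-n}M_0(S)$, by the first inequality above. Therefore
\[
\int_0^n\vartheta S\dd x\le\frac{M_\lambda(\varphi_n)}n+2k_2M_\lambda(\varphi_n)^2+e^{-n}M_0(S)\,,
\]
and $\liminf_nM_\lambda(\varphi_n)>0$.

\emph{Step~4: Domination.} By Step~3 and \eqref{hypK}, there are $c>0$ and $n_0\ge1$ such that
\[
\mathcal{A}\varphi_n(x)\ge k_1\left(M_\lambda(\varphi_n)+x^\lambda M_0(\varphi_n)\right)\ge c\left(1+x^\lambda\right)\,,\qquad n\ge n_0\,.
\]
It then follows from \eqref{app} and \eqref{gain} that $\varphi_n\le a_*(S+\varphi_n*\varphi_n)$, with $a_*:=(1+k_2)/c$ independent of $n$. Lemma~\ref{lemmaj} gives $\varphi_n\le\Psi:=\Psi_{a_*}$ for $n\ge n_0$. \qed

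%%%%%%%%%%%%%%%%
\section{Existence}\label{sec4}
%%%%%%%%%%%%%%%%

\begin{proof}[Proof of Theorem~\ref{thm1}]
(a) The conditions are necessary by Proposition~\ref{prnec}. Conversely, let $\lambda<1$ and $S\in X_\lambda$. Then $\Sigma(p)\to0$ as $p\to0$ by dominated convergence. By \eqref{unif} and the Dunford--Pettis theorem, the functions $g_n:=(1+x^\lambda)\varphi_n$ converge weakly in $X_0$, along a subsequence, to $(1+x^\lambda)\varphi$ for some $\varphi\in X_{0,\lambda}^+$.

We pass to the limit in \eqref{wfn}. The first term on the right-hand side is $O(1/n)$. Since
\[
K(x,y)\le k_2\left(1+x^\lambda\right)\left(1+y^\lambda\right)\,,
\]
the second one converges by \eqref{prod}, applied to $(g_n)$. The last one is bounded by $k_2\|\vartheta\|_\infty M_0(g_n)\int_{n/2}^\infty g_n\dd x$, which tends to zero by \eqref{unif}. Hence $\varphi$ satisfies \eqref{wf}.

(b) The bounds \eqref{tail} follow from \eqref{sig}, \eqref{bern}, and Proposition~\ref{prtail}. For $m\in(\lambda,1+\lambda)$,
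\[
\int_0^1F_\lambda(\varphi;p)p^{\lambda-m-1}\dd p=\int x^m\varphi(x)\left(\int_0^x\sigma(z)z^{\lambda-m-1}\dd z\right)\mathrm{d}x\,.
\]
The inner integral is bounded for $x>0$ and bounded away from zero for $x\ge1$. As $\varphi\in X_0$, the left-hand side is finite if and only if $\varphi\in X_m$. Now \eqref{mom} follows from \eqref{tail}.
\end{proof}

%%%%%%%%%%%%%%%%
\section{Uniqueness}\label{sec5}
%%%%%%%%%%%%%%%%

In this section, $\lambda\in(0,1)$ and $K$ satisfies \eqref{hypK} and \eqref{mixK}. Let $\mathcal{M}^+$ be the set of non-negative Radon measures $f$ on $(0,\infty)$ such that
\[
\int\min\{x,x^\lambda\}f(\mathrm{d}x)<\infty\,.
\]
For $f\in\mathcal{M}^+$, the quantities $F_b(f;p)$, $b\in[0,\lambda]$, $B(f;p)$, and $I(f;p)$ are finite, by \eqref{sig}, \eqref{BF}, and \eqref{Ieq}. We extend $F_b$ and $I$ by linearity to differences of such measures. Theorem~\ref{thm2} rests on the following comparison principle.

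\begin{proposition}\label{prcomp}
Let $f_1,f_2\in\mathcal{M}^+$ satisfy $B(f_1;p)\le B(f_2;p)$ for all $p>0$. Then
\[
I(f_1;P)\le I(f_2;P)\,,\qquad P>0\,.
\]
In particular, the map $f\mapsto B(f;\cdot)$ is injective on $\mathcal{M}^+$.
\end{proposition}

\subsection{A maximum principle}

We begin with a representation formula. The factor $p$ in the weight $W$ below is what makes the monotonicity properties hold for all $b$ and $y$.

\begin{lemma}\label{lemrep}
Let $b\in[0,\lambda]$, $y>0$, $P>0$, and set $W(p):=p\,\sigma(py)$. There is a function $\omega$ on $(0,\infty)\setminus\{P\}$ such that
\begin{equation}
x^b\int_0^PW(p)\sigma(px)\dd p=\int\sigma(qx)\,\omega(q)\,q^{-1-\lambda}\dd q\,,\qquad x>0\,,\label{rep}
\end{equation}
with the following properties:
\begin{itemize}
\item[(i)] on $(0,P)$, $\omega$ is positive, bounded, and non-decreasing;
\item[(ii)] on $(P,\infty)$, $\omega$ is non-positive and non-decreasing, and it tends to zero at infinity;
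\item[(iii)] $\int q^{-\lambda}|\omega(q)|\dd q<\infty$ and $\int q^{-\lambda}\omega(q)\dd q\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
For $b=0$, we take $\omega(q)=q^{1+\lambda}W(q)\mathbf{1}_{(0,P)}(q)$. Let now $b\in(0,\lambda]$, and write $z_+^{-b}:=z^{-b}$ for $z>0$ and $z_+^{-b}:=0$ otherwise. Since $W(0)=0$ and
\[
x^{b-1}e^{-rx}=\frac1{\Gamma(1-b)}\int e^{-qx}(q-r)_+^{-b}\dd q\,,\qquad r\ge0\,,
\]
an integration by parts gives
\[
x^b\int_0^PW(p)e^{-px}\dd p=x^{b-1}\int_0^PW'(r)\left(e^{-rx}-e^{-Px}\right)\mathrm{d}r=\frac1{\Gamma(1-b)}\int e^{-qx}D(q)\dd q\,,
\]
where
\[
D(q):=\int_0^PW'(r)\left[(q-r)_+^{-b}-(q-P)_+^{-b}\right]\mathrm{d}r\,.
\]
As a function of $q$, the term in brackets has integral zero and $L^1$-norm $2(P-r)^{1-b}/(1-b)$. Hence $D\in L^1(0,\infty)$ has integral zero, and $e^{-qx}$ may be replaced by $-\sigma(qx)$ in the integral involving $D$. Using also \eqref{pow}, we obtain \eqref{rep} with
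\[
\Gamma(1-b)\,\omega(q):=b\,q^{\lambda-b}\int_0^PW(r)\dd r+q^{1+\lambda}D(q)\,.
\]

For $q<P$, the substitution $r=qu$ gives
\begin{equation}
\Gamma(1-b)\,\omega(q)=q^{\lambda-b}\left[b\int_0^PW(r)\dd r+\int_0^1q^2W'(qu)(1-u)^{-b}\dd u\right]\,.\label{om1}
\end{equation}
Here $W'(p)=1-e^{-py}+pye^{-py}$ is positive and bounded. Moreover, $p\mapsto p^2W'(p)$ is increasing, because
\[
\frac{\mathrm{d}}{\mathrm{d}z}\left[z^2\left(1-e^{-z}+ze^{-z}\right)\right]=ze^{-z}\left[2(e^z-1)+4z-z^2\right]>0\,,\qquad z>0\,.
\]
As $b\le\lambda$, property~(i) follows from \eqref{om1}.

For $q>P$, an integration by parts gives $D(q)=-b\int_0^PW(r)(q-r)^{-1-b}\dd r$, so that
\begin{equation}
\Gamma(1-b)\,\omega(q)=-b\,q^{\lambda-b-1}\int_0^PW(r)\,q\left[\left(1-\frac rq\right)^{-1-b}-1\right]\mathrm{d}r\,.\label{om2}
\end{equation}
The function $z\mapsto(1-z)^{-1-b}-1$ is convex and increasing on $[0,1)$ and vanishes at zero. The integrand in \eqref{om2} is therefore positive and non-increasing in $q$. Since $\lambda-b-1<0$, this proves~(ii), as well as $\omega(q)=O(q^{\lambda-b-1})$ as $q\to\infty$.

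This decay, property~(i), and the integrability of $D$ near $P$ imply the first statement in~(iii). For the second one, we divide \eqref{rep} by $x$ and let $x\to0$. The left-hand side is non-negative, and the right-hand side converges to $\int q^{-\lambda}\omega(q)\dd q$ by dominated convergence.
\end{proof}

In the next lemma, it is essential that $P$ depends neither on $b$ nor on $y$.

\begin{lemma}\label{lemmax}
Let $f_1,f_2\in\mathcal{M}^+$ and $h:=f_1-f_2$. If $I(h;P_0)>0$ for some $P_0>0$, then there is $P>0$ such that
\begin{equation}
\int_0^Pp\,\sigma(py)F_b(h;p)\dd p>0\qquad\text{ for all }b\in[0,\lambda]\text{ and }y>0\,.\label{pos}
\end{equation}
\end{lemma}

\begin{proof}
Put $g:=f_1+f_2$. For $\varepsilon>0$, we define
\[
U(r):=\int_0^r\left[F_0(h;q)-\varepsilon q\right]q^{-1-\lambda}\dd q\,,\qquad r\ge0\,,
\]
and we fix $\varepsilon$ so small that $U(P_0)>0$. The function $U$ is continuous on $[0,\infty)$ and $U(0)=0$. By dominated convergence, $F_0(g;q)/q\to0$ as $q\to\infty$, so that $U(r)\to-\infty$ as $r\to\infty$. Hence $U$ attains its maximum over $[0,\infty)$ at some $P\in(0,\infty)$, and $U(P)>0$.

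Given $b\in[0,\lambda]$ and $y>0$, let $\omega$ be the function provided by Lemma~\ref{lemrep}. We have
\[
\int F_0(g;q)|\omega(q)|q^{-1-\lambda}\dd q<\infty\,.
\]
Indeed, on $(0,P)$ this follows from~(i) and $I(g;P)<\infty$, and on $(P,\infty)$ from~(iii) and $F_0(g;q)\le(q/P)F_0(g;P)$. This justifies the uses of Fubini's theorem below. Integrating \eqref{rep} against $h$ and using~(iii), we obtain
\begin{equation}
\int_0^Pp\,\sigma(py)F_b(h;p)\dd p=\int F_0(h;q)\omega(q)q^{-1-\lambda}\dd q\ge\int U'(q)\omega(q)\dd q\,.\label{m1}
\end{equation}

Let $t>0$. By~(i) and~(ii), there are $q_t\in[0,P]$ and $r_t\in[P,\infty)$ such that, up to endpoints, $\{\omega>t\}=(q_t,P)$ and $\{\omega<-t\}=(P,r_t)$. Consequently,
\begin{equation}
\int U'(q)\omega(q)\dd q=\int_0^\infty\left[U(P)-U(q_t)\right]\mathrm{d}t+\int_0^\infty\left[U(P)-U(r_t)\right]\mathrm{d}t\,,\label{m2}
\end{equation}
and both integrands are non-negative. Finally, pick $q_*\in(0,P)$ such that $U\le U(P)/2$ on $[0,q_*]$. Then $q_t\le q_*$ for $t<\omega(q_*)$, so the right-hand side of \eqref{m2} is at least $\omega(q_*)U(P)/2>0$. Together with \eqref{m1}, this proves \eqref{pos}.
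\end{proof}

\begin{proof}[Proof of Proposition~\ref{prcomp}]
Set $h:=f_1-f_2$ and $g:=f_1+f_2$, and assume for contradiction that $I(h;P_0)>0$ for some $P_0>0$. Then $g\ne0$. By the symmetry of $K$ and \eqref{mixK},
\begin{align*}
B(f_1;p)-B(f_2;p)&=\frac12\iint K(x,y)\sigma(px)\sigma(py)h(\mathrm{d}x)g(\mathrm{d}y)\\
&=\frac12\int\sigma(py)\left(\int_{[0,\lambda]}F_b(h;p)\,\mu_y(\mathrm{d}b)\right)g(\mathrm{d}y)\,.
\end{align*}
Let $P$ be given by Lemma~\ref{lemmax}. We multiply by $p$ and integrate over $(0,P)$. All integrals converge absolutely, since $B(g;p)\le B(g;P)<\infty$ for $p\le P$. We obtain
\[
\int_0^Pp\left[B(f_1;p)-B(f_2;p)\right]\mathrm{d}p=\frac12\int\int_{[0,\lambda]}\left(\int_0^Pp\,\sigma(py)F_b(h;p)\dd p\right)\mu_y(\mathrm{d}b)\,g(\mathrm{d}y)\,.
\]
The left-hand side is non-positive by assumption. The right-hand side is positive by \eqref{pos}, as $\mu_y([0,\lambda])=K(1,y)>0$ for all $y>0$. This contradiction proves the first statement.

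If $B(f_1;\cdot)=B(f_2;\cdot)$, then $I(f_1;\cdot)=I(f_2;\cdot)$, and thus $F_0(f_1;\cdot)=F_0(f_2;\cdot)$. Differentiating, we see that $xf_1$ and $xf_2$ have the same Laplace transform, whence $f_1=f_2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm2}}

(a) Existence follows from Theorem~\ref{thm1}, the case $S\equiv0$ being obvious. Uniqueness follows from \eqref{bern} and Proposition~\ref{prcomp}, since $X_{0,\lambda}^+\subset\mathcal{M}^+$.

(b) The measure $\psi:=x^{-(3+\lambda)/2}\dd x$ belongs to $\mathcal{M}^+$, and $B(\psi;p)=\kappa p$ by homogeneity. Let $f$ satisfy \eqref{flux}. Multiplying \eqref{flux} by $qe^{-qz}$ and integrating with respect to $z$ gives
\[
\iint xe^{-qx}\sigma(qy)K(x,y)f(\mathrm{d}x)f(\mathrm{d}y)=J\,,\qquad q>0\,.
\]
We symmetrize and integrate with respect to $q\in(0,p)$ to find $B(f;p)=Jp$. As $f\ne0$, \eqref{BF} shows that $F_0(f;1)$ and $F_\lambda(f;1)$ are finite, that is, $f\in\mathcal{M}^+$. Proposition~\ref{prcomp} then gives $f=\sqrt{J/\kappa}\,\psi$. Conversely, the flux of this measure does not depend on $z$ by homogeneity, and the same computation shows that it equals $J$.

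Let now $S\in X_{0,1}^+$ and $J:=M_1(S)$, which we may assume to be positive. For $R>0$, we set $\varphi^R(x):=R^{(3+\lambda)/2}\varphi(Rx)$. By homogeneity and \eqref{bern},
\begin{equation}
B(\varphi^R;p)=R\,F_0(S;p/R)\longrightarrow Jp\quad\text{ as }R\to\infty\,.\label{resc}
\end{equation}
Since $\Sigma(p)\le Jp^{1-\lambda}$, Proposition~\ref{prtail}~(a) gives
\[
F_\lambda(\varphi^R;p)=R^{(1-\lambda)/2}F_\lambda(\varphi;p/R)\le C\sqrt{J}\,p^{(1-\lambda)/2}\,.
\]
Put $w(x):=\min\{x,x^\lambda\}$. Taking $p=1/r$, we deduce that
\[
\int_r^{2r}w(x)\varphi^R(x)\dd x\le C\sqrt{J}\,\min\{r,1/r\}^{(1-\lambda)/2}\,,\qquad r>0\,,\ R>0\,.
\]
Summing over dyadic values of $r$ shows that the measures $w\varphi^R\dd x$ are bounded and tight on $(0,\infty)$. Let $wf$, with $f\in\mathcal{M}^+$, be one of their narrow cluster points as $R\to\infty$.

By \eqref{mixK}, $K(x,y)\le K(tx,y)\le t^\lambda K(x,y)$ for $t\ge1$, so that the symmetric function $K$ is continuous. For each $p>0$, the function $K(x,y)\sigma(px)\sigma(py)/(w(x)w(y))$ is then bounded and continuous, and \eqref{resc} implies $B(f;p)=Jp$. Hence $f=\sqrt{J/\kappa}\,\psi$ by Proposition~\ref{prcomp}, and the whole family converges. For $m\le\lambda$, the function $x^m\mathbf{1}_{(1,\infty)}(x)/w(x)$ is bounded and continuous except at $x=1$. Therefore
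\[
R^{(1+\lambda-2m)/2}\int_R^\infty x^m\varphi(x)\dd x=\int_1^\infty x^m\varphi^R(x)\dd x\longrightarrow\sqrt{\frac J\kappa}\int_1^\infty x^{m-(3+\lambda)/2}\dd x\,,
\]
which is \eqref{asym}. \qed

\begin{remark}\label{rem3}
Let $S$ and $f$ be finite non-negative measures, with $\int x^\lambda f(\mathrm{d}x)<\infty$, which satisfy \eqref{wf} for all $\vartheta\in C_c(0,\infty)$. Dominated convergence extends \eqref{wf} to $\vartheta(x)=\sigma(px)$, so that \eqref{bern} holds and $f$ is determined by $S$. This covers the measure-valued solutions of \cite{FLNV1}, and also the discrete equation, which corresponds to measures supported by the positive integers.
\end{remark}

%%%%%%%%%%%%%%%%
\section{Non-uniqueness}\label{sec6}
%%%%%%%%%%%%%%%%

We first study a system of five classes, indexed by $i\in\{1,\dots,5\}$, in which the classes $i$ and $j$ merge into the class $i\oplus j:=\min\{i+j,5\}$.

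\begin{lemma}\label{lemfin}
There are a symmetric matrix $(k_{ij})$ with positive entries and a vector $s\in(0,\infty)^5$ such that the system
\begin{equation}
N_l\sum_{j=1}^5k_{lj}N_j=s_l+\frac12\sum_{(i,j)\,:\,i\oplus j=l}k_{ij}N_iN_j\,,\qquad1\le l\le5\,,\label{fin}
\end{equation}
has two distinct solutions $N^\pm\in(0,\infty)^5$.
\end{lemma}

\begin{proof}
Let $(e_l)$ be the canonical basis of $\mathbb{R}^5$ and $v_{ij}:=e_i+e_j-e_{i\oplus j}$. If $k_{ij}=k_{ji}=r_{ij}$ for $i<j$ and $k_{ii}=2r_{ii}$, then \eqref{fin} reads $\sum_{i\le j}r_{ij}N_iN_jv_{ij}=s$. For real coefficients $(c_{ij})_{i\le j}$, the components of $\sum_{i\le j}c_{ij}v_{ij}$ are
\begin{equation}
\begin{aligned}
&2c_{11}+c_{12}+c_{13}+c_{14}+c_{15}\,,\\
&c_{12}+2c_{22}+c_{23}+c_{24}+c_{25}-c_{11}\,,\\
&c_{13}+c_{23}+2c_{33}+c_{34}+c_{35}-c_{12}\,,\\
&c_{14}+c_{24}+c_{34}+2c_{44}+c_{45}-c_{13}-c_{22}\,,\\
&c_{55}-c_{14}-c_{23}-c_{24}-c_{33}-c_{34}-c_{44}\,.
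\end{aligned}\label{comp}
\end{equation}
We choose $\eta:=(-40,20,-70,60,1)$ and
\[
(c_{ij}):=\begin{pmatrix}-1&-30&-1&34&-1\\&14&-1&1&1\\&&-1&-25&-1\\&&&1&1\\&&&&9\end{pmatrix},\qquad
(r_{ij}):=\begin{pmatrix}\frac1{80}&\frac32&\frac1{110}&\frac{17}{10}&\frac1{39}\\[3pt]&\frac7{20}&\frac1{50}&\frac1{80}&\frac1{21}\\[3pt]&&\frac1{140}&\frac52&\frac1{69}\\[3pt]&&&\frac1{120}&\frac1{61}\\[3pt]&&&&\frac92\end{pmatrix}.
\]
Then $c_{ij}=r_{ij}(\eta_i+\eta_j)$, and the five expressions in \eqref{comp} vanish. With $r_{ij}$ in place of $c_{ij}$, they are positive. Indeed, $r_{12}>r_{11}$, $r_{34}>r_{12}$, $r_{34}>r_{13}+r_{22}$, and
\[
r_{14}+r_{23}+r_{24}+r_{33}+r_{34}+r_{44}<4.25<r_{55}\,.
\]
Set $N_i^\pm:=1\pm\varepsilon\eta_i$. Since $N_i^\pm N_j^\pm=1+\varepsilon^2\eta_i\eta_j\pm\varepsilon(\eta_i+\eta_j)$, the vector
\[
s:=\sum_{i\le j}r_{ij}N_i^\pm N_j^\pm v_{ij}=\sum_{i\le j}r_{ij}\left(1+\varepsilon^2\eta_i\eta_j\right)v_{ij}
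\]
does not depend on the sign. For $\varepsilon>0$ small enough, $s$ and $N^\pm$ have positive components.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Let $(k_{ij})$, $s$, and $N^\pm$ be as in Lemma~\ref{lemfin}. The closed intervals $\Lambda_i:=[i,9i/8]$, $1\le i\le4$, and $\Lambda_5:=[5,\infty)$ are pairwise disjoint and satisfy
\begin{equation}
\Lambda_i+\Lambda_j\subset\Lambda_{i\oplus j}\,.\label{sumset}
\end{equation}
Let $(\zeta_i)_{1\le i\le5}$ be a smooth non-negative partition of unity on $[0,\infty)$ with $\zeta_i=1$ on $\Lambda_i$, and define
\[
K_0(x,y):=\sum_{i,j}k_{ij}\zeta_i(x)\zeta_j(y)\,.
\]
This kernel is smooth, symmetric, bounded from above and below by positive constants, and equal to $k_{ij}$ on $\Lambda_i\times\Lambda_j$. We choose a non-negative $S\in C_c^\infty(0,\infty)$, supported in $\Lambda:=\bigcup_l\Lambda_l$, with $\int_{\Lambda_l}S\dd x=s_l$ for each $l$.

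\emph{Step~1: Lifting.} Let $N\in\{N^+,N^-\}$ and set $A(x):=\sum_jk_{lj}N_j$ for $x\in\Lambda_l$. In this step, $\mathcal{G}$ and $\mathcal{A}$ refer to $K_0$. Starting from $u_0=0$, we define $u_{m+1}:=(S+\mathcal{G}u_m)/A$ on $\Lambda$ and $u_{m+1}:=0$ elsewhere. This sequence is non-decreasing. By \eqref{sumset}, $\mathcal{G}u_m$ vanishes outside $\Lambda$, and the numbers $\nu_l^m:=\int_{\Lambda_l}u_m\dd x$ satisfy
\[
\nu_l^{m+1}\sum_jk_{lj}N_j=s_l+\frac12\sum_{i\oplus j=l}k_{ij}\nu_i^m\nu_j^m\,.
\]
Comparing with \eqref{fin}, we obtain $\nu_l^m\le N_l$ by induction. Hence $(u_m)$ converges to some $u\in X_0^+$ which vanishes outside $\Lambda$, solves $Au=S+\mathcal{G}u$ on $\Lambda$, and has masses $\nu_l:=\int_{\Lambda_l}u\dd x\le N_l$.

We let $m\to\infty$ in the last identity and sum over $l$, and we also sum \eqref{fin} over $l$. This gives
\[
\sum_{i,j}k_{ij}\nu_iN_j=\sum_ls_l+\frac12\sum_{i,j}k_{ij}\nu_i\nu_j\,,\qquad\sum_ls_l=\frac12\sum_{i,j}k_{ij}N_iN_j\,.
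\]
Consequently, $\sum_{i,j}k_{ij}(N_i-\nu_i)(N_j-\nu_j)=0$. All terms being non-negative, $\nu=N$. Thus $\mathcal{A}u=A$ on $\Lambda$, and $u$ is a stationary solution for $K_0$ and $S$. The solutions $u^\pm$ obtained from $N^\pm$ are distinct, as their masses on $\Lambda_1$ differ.

\emph{Step~2: Monotonicity.} The function $\partial_x\log K_0$ is bounded and vanishes for $x\ge5$. Choose $\ell\in C_c^\infty([0,\infty))$ with $\ell(x)\ge\sup_y|\partial_x\log K_0(x,y)|$, and set
\[
\rho(x):=\exp\left(\int_0^x\ell(z)\dd z\right)\,,\qquad K(x,y):=\rho(x)\rho(y)K_0(x,y)\,.
\]
The kernel $K$ is smooth, symmetric, bounded from above and below by positive constants, and non-decreasing in each variable. It therefore satisfies \eqref{hypK} with $\lambda=0$ and \eqref{monK}. The functions $u^+/\rho$ and $u^-/\rho$ are two distinct stationary solutions for $K$ and $S$.
\end{proof}

\end{document}
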